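\documentclass[a4paper,12pt]{amsart}
\usepackage{mathrsfs}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\def\SO{\operatorname{SO}}
\def\Sp{\operatorname{Sp}}
\def\SU{\operatorname{SU}}
\def\U{\operatorname{U}}
\def\diag{\operatorname{diag}}
\def\Hom{\operatorname{Hom}}
\def\sgn{\operatorname{sgn}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\frS}{\mathfrak{S}}

\begin{document}

\title[On an equality of $\tau$-dimension data]{On an equality of $\tau$-dimension data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Jun Yu's theorem that the subgroups $\U(2n+1)$ and
$\Sp(n)\times\SO(2n+2)$ of $\SU(4n+2)$ carry a family of pairs of irreducible representations
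with equal {\it $\tau$-dimension data}. The proof needs only the Weyl character formula and $n$
reflections which fix the highest weight. No determinant is evaluated or factored. The same
argument yields a three-term linear relation among $\tau$-dimension data in $\SU(4n)$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The dimension datum of a closed subgroup $H$ of a compact Lie group $G$ records the dimension of
the $H$-invariants in each irreducible representation of $G$. Larsen and Pink proved that
connected semisimple subgroups with equal dimension data are isomorphic (\cite{Larsen-Pink}).
An, Yu and Yu showed that this fails without semisimplicity: the subgroups $\U(2n+1)$ and
$\Sp(n)\times\SO(2n+2)$ of $\SU(4n+2)$ have equal dimension data (\cite{An-Yu-Yu}). Jun Yu then
extended this equality from the trivial representations of the two subgroups to an infinite
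family of pairs of irreducible representations, and so obtained isospectral hermitian vector
bundles (\cite[Theorem 2.1]{Yu-II}).

The proof in \cite{Yu-II}, which is kept in the later paper \cite{Yu-new}, has four parts. It
reduces the theorem to an identity of averaged characters, and it converts these characters into
polynomials by a direct limit construction from \cite{Larsen-Pink}. It then writes the
polynomials of types A, C and D as determinants, and finally factors the first determinant into
the other two by a block matrix calculation. The determinant formulas can also be derived from
Andr\'eief's integration identity (\cite[Theorem 1]{GGT}; see also \cite{Baik-Rains}), and for
trivial representations the resulting factorization is \cite[Theorem 2]{GGT}. That route still
needs the three determinant formulas and the matrix factorization.

Our aim is to prove \cite[Theorem 2.1]{Yu-II}, for all the weights allowed there, with none of
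these four parts. In suitable coordinates, the two multiplicities are the values of {\it one}
linear functional on the two Weyl denominators. Antisymmetrizing the second denominator gives a
multiple of the first, because there is no room in the exponents for anything else. The
functional is invariant under $n$ reflections, and these show that every term of the
antisymmetrization contributes either zero or the second multiplicity. The argument also gives
a linear relation, Theorem \ref{T:linear}, which answers the first part of
\cite[Question 2.2]{Yu-II}. We do not discuss the other topics of \cite{Yu-II} (linear
characters, disconnected subgroups, compactness of isospectral sets).

The tools are classical. Reading off a multiplicity as a coefficient goes back to Frobenius and
Weyl. Lemma \ref{L:sum} is a form of the expansion of a Vandermonde determinant into even and odd
parts, a splitting familiar in random matrix theory (\cite{Forrester}, \cite{Edelman-LaCroix}).
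The cancellation in Lemma \ref{L:cancel} is modelled on the usual one for Young symmetrizers
(\cite[Section 4.2]{Fulton-Harris}). What we have not seen elsewhere is the use of the stabilizer
of the highest weight to deduce the theorem from a single identity in which that weight does
not appear.

\smallskip

\noindent{\it Notation and conventions.} Throughout, $n\geq 1$, and $\Sp(n)\subset\SU(2n)$ is the
compact symplectic group of rank $n$. In $\SU(2N)$, write
$$T=\{\diag(z_1,\dots,z_N,z_1^{-1},\dots,z_N^{-1}):|z_1|=\cdots=|z_N|=1\}.$$
The character ring of $T$ is $R=\bbZ[z_1^{\pm1},\dots,z_N^{\pm1}]$, and we write
$z^{\nu}=z_1^{\nu_1}\cdots z_N^{\nu_N}$ for $\nu\in\bbZ^{N}$.

The symmetric group $\frS_N$ acts on $R$ by $\sigma z_i=z_{\sigma(i)}$. Write $\epsilon_i$ for
the substitution $z_i\mapsto z_i^{-1}$, and $W$ for the group generated by $\frS_N$ and the
$\epsilon_i$. We call $P\in R$ {\it even} (resp.\ {\it odd}) in $z_i$ if $\epsilon_iP=P$
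(resp.\ $\epsilon_iP=-P$). We call $P$ {\it alternating} if $\sigma P=\sgn(\sigma)P$ for all
$\sigma\in\frS_N$. In that case each monomial of $P$ has $N$ distinct exponents.

\section{Equality of $\tau$-dimension data}

Let $H$ be a closed subgroup of a compact Lie group $G$, and let $\tau$ be an irreducible
representation of $H$. The {\it $\tau$-dimension datum} is the function
$$\mathscr{D}_{H,\tau}(\rho)=\dim\Hom_H(\tau,\rho|_H)$$
on the set $\widehat{G}$ of irreducible representations of $G$. It depends only on the
$G$-conjugacy class of $(H,\tau)$.

The only theorem we quote is the Weyl character formula (\cite[Chapter VI, \S1]{BtD}). Suppose
that $H$ is connected, with maximal torus $T$, Weyl group $W_H$ and a chosen positive system. Let
$\delta$ be a weight of $T$ which equals the half sum of the positive roots up to a $W_H$-fixed
vector, and set $\Delta_H=\sum_{w\in W_H}\sgn(w)z^{w\delta}$. The formula says that the character
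$\chi_\nu$ of the irreducible representation $\tau_\nu$ with highest weight $\nu$ satisfies
$$\chi_\nu\Delta_H=\sum_{w\in W_H}\sgn(w)z^{w(\nu+\delta)}.$$
The only dominant exponent on the right is $\nu+\delta$. Hence, writing $\chi_\rho$ for the
character of $\rho$ restricted to $T$, we have
\begin{equation}\label{Eq:coefficient}
\mathscr{D}_{H,\tau_\lambda}(\rho)=\text{the coefficient of $z^{\lambda+\delta}$ in
$\chi_\rho\Delta_H$.}
\end{equation}

\subsection{The equality}

Take $G=\SU(4n+2)$, with the block diagonal subgroups
\begin{align*}
H_1&=\{\diag(A,\overline{A}):A\in\U(2n+1)\},\\
H_2&=\{\diag(A,B):A\in\Sp(n),\ B\in\SO(2n+2)\}.
\end{align*}
Write $i'=2n+2-i$. Let $a_1\geq\cdots\geq a_{2n+1}$ be integers such that $a_i+a_{i'}=0$ for
$1\leq i\leq n$. The middle entry $a_{n+1}$ may be any integer with $|a_{n+1}|\leq a_n$. Let
$\tau_\lambda\in\widehat{H_1}$ and $\tau_{\lambda'}\in\widehat{H_2}$ have highest weights
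$$\lambda=(a_1,\dots,a_{2n+1}),\qquad\lambda'=\big((a_1,\dots,a_n),(a_1,\dots,a_{n+1})\big).$$

\begin{theorem}[{\cite[Theorem 2.1]{Yu-II}}]\label{T:main}
We have $\mathscr{D}_{H_1,\tau_\lambda}=\mathscr{D}_{H_2,\tau_{\lambda'}}$.
\end{theorem}

We divide the proof into three steps. Put $N=2n+1$.

\medskip

\noindent{\it Step 1, one functional for both subgroups.}

The torus $T$ is maximal in $H_1$. Conjugate $H_2$ so that its standard maximal torus is $T$ as
well, with $z_{1'}^{-1},\dots,z_{n'}^{-1}$ as the standard coordinates for $\Sp(n)$ and
$z_1,\dots,z_{n+1}$ as those for $\SO(2n+2)$. A weight $((p_1,\dots,p_n),(q_1,\dots,q_{n+1}))$ of
$H_2$ then becomes
$$(q_1,\dots,q_{n+1},-p_n,\dots,-p_1)\in\bbZ^N.$$
In particular $\lambda'$ becomes $\lambda$. The half sum $((n,\dots,1),(n,\dots,0))$ of the
positive roots of $H_2$ becomes
$$\delta=(n,\dots,1,0,-1,\dots,-n),$$
which is also the half sum for $H_1$.

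Write $\Delta_k=\Delta_{H_k}$. Fix $\rho\in\widehat{G}$, and for $P\in R$ let $L(P)$ be the
coefficient of $z^{\lambda+\delta}$ in $\chi_\rho P$. By (\ref{Eq:coefficient}), we have to show
that $L(\Delta_1)=L(\Delta_2)$.

The group $W$ permutes the diagonal entries of the elements of $T$, so it fixes $\chi_\rho$.
It also permutes the monomials of $R$. Therefore
\begin{equation}\label{Eq:invariance}
L(wP)=L(P)\quad\text{whenever $w\in W$ fixes $z^{\lambda+\delta}$.}
\end{equation}

\medskip

\noindent{\it Step 2, antisymmetrizing $\Delta_2$.}

Write $J=\{1',\dots,n'\}$. The Weyl group of $H_2$ contains the permutations which preserve $J$
and the reflections $\epsilon_j$ ($j\in J$). So these permutations multiply $\Delta_2$ by their
signs, and $\Delta_2$ is odd in $z_j$ for $j\in J$. Since $\epsilon_{n+1}$ normalizes $W_{H_2}$
and fixes $\delta$, the polynomial $\Delta_2$ is even in $z_{n+1}$. By permuting
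$z_1,\dots,z_{n+1}$, we see that it is even in each of them.

For an $n$-element subset $S$ of $\{1,\dots,N\}$, choose $\sigma\in\frS_N$ with $\sigma J=S$ and set
$$\Delta_{2,S}=\sgn(\sigma)\,\sigma\Delta_2.$$
By the above, this does not depend on the choice of $\sigma$, and $\Delta_{2,J}=\Delta_2$.
Moreover, for $\pi\in\frS_N$ and $1\leq i\leq N$,
\begin{equation}\label{Eq:rules}
\pi\Delta_{2,S}=\sgn(\pi)\Delta_{2,\pi S},\qquad
\epsilon_i\Delta_{2,S}=(-1)^{|S\cap\{i\}|}\Delta_{2,S}.
\end{equation}

\begin{lemma}\label{L:sum}
We have $\sum_S\Delta_{2,S}=c\,\Delta_1$ for an integer $c$ depending only on $n$.
\end{lemma}

\begin{proof}
The sum is alternating by (\ref{Eq:rules}), so each of its monomials has $2n+1$ distinct
exponents. These are integers in $[-n,n]$, so they form a permutation of $\delta$. An alternating
combination of the monomials $z^{\sigma\delta}$ ($\sigma\in\frS_N$) is a multiple of $\Delta_1$.
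\end{proof}

\medskip

\noindent{\it Step 3, cancellation and conclusion.}

\begin{lemma}\label{L:cancel}
If $S$ contains exactly one element of each pair $\{i,i'\}$ $(1\leq i\leq n)$, then
$L(\Delta_{2,S})=L(\Delta_2)$. For every other $S$, $L(\Delta_{2,S})=0$.
\end{lemma}

\begin{proof}
Let $t_i$ be the transposition of $i$ and $i'$. The entries of $\lambda+\delta$ at the places $i$
and $i'$ are opposite, so the reflection $t_i\epsilon_i\epsilon_{i'}$ fixes $z^{\lambda+\delta}$.
By (\ref{Eq:invariance}) and (\ref{Eq:rules}),
\begin{equation}\label{Eq:swap}
L(\Delta_{2,S})=-(-1)^{|S\cap\{i,i'\}|}L(\Delta_{2,t_iS}).
\end{equation}
If $S$ contains both or neither of $i,i'$ for some $i$, then $t_iS=S$, and (\ref{Eq:swap}) gives
$L(\Delta_{2,S})=0$. Otherwise $S$ is carried to $J$ by applying some of the $t_i$, and by
(\ref{Eq:swap}) none of these moves changes the value of $L$.
\end{proof}

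There are $2^n$ subsets of the first kind. Applying $L$ to Lemma \ref{L:sum}, we get
$$c\,L(\Delta_1)=2^nL(\Delta_2).$$
For $\lambda=0$ and $\rho$ trivial, both multiplicities $L(\Delta_1)$ and $L(\Delta_2)$ equal
$1$. Hence $c=2^n$. As $c$ does not depend on $\lambda$ or $\rho$, we conclude that
$L(\Delta_1)=L(\Delta_2)$ in all cases. This proves Theorem \ref{T:main}. \qed

\begin{example}
Let $n=1$, and write $u_i=z_i+z_i^{-1}$, $v_i=z_i^{-1}-z_i$. Lemma \ref{L:sum} reads
$$(u_1-u_2)v_3+(u_2-u_3)v_1+(u_3-u_1)v_2=2\Delta_1,$$
where the first term is $\Delta_2$. The reflection $(z_1,z_3)\mapsto(z_3^{-1},z_1^{-1})$
exchanges the first two terms and negates the third.
\end{example}

\subsection{Isospectral bundles}

For completeness we recall the geometric consequence, \cite[Corollary 2.6]{Yu-II}.

\begin{corollary}
The Casimir operator of $G$ has the same spectrum, with multiplicities, on sections of the
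hermitian vector bundles $G\times_{H_1}\tau_\lambda$ and $G\times_{H_2}\tau_{\lambda'}$.
\end{corollary}

\begin{proof}
By Frobenius reciprocity, $\rho$ occurs $\mathscr{D}_{H,\tau}(\rho)$ times in the $L^2$ sections
of $G\times_H\tau$. The Casimir operator acts on each copy by a scalar depending only on $\rho$.
Now apply Theorem \ref{T:main}.
\end{proof}

\section{A linear relation among $\tau$-dimension data}

This section is a further application of the method, and is not needed for Theorem \ref{T:main}.
In $\SU(4n)$, embed
$$K_1=\U(2n),\quad K_2=\Sp(n-1)\times\SO(2n+2),\quad K_3=\Sp(n)\times\SO(2n)$$
block diagonally as before. For integers $a_1\geq\cdots\geq a_n\geq0$, let
$\tau_k\in\widehat{K_k}$ have highest weight $\lambda_k$, where
\begin{align*}
\lambda_1&=(a_1,a_2,\dots,a_n,0,-a_n,\dots,-a_2),\\
\lambda_2&=\big((a_2,\dots,a_n),(a_1,\dots,a_n,0)\big),\\
\lambda_3&=\big((a_1,\dots,a_n),(a_2,\dots,a_n,0)\big).
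\end{align*}

\begin{theorem}\label{T:linear}
We have $2\mathscr{D}_{K_1,\tau_1}=\mathscr{D}_{K_2,\tau_2}+\mathscr{D}_{K_3,\tau_3}$.
\end{theorem}

The case in which all $a_i$ vanish is \cite[Theorem 1.5(2)]{An-Yu-Yu}; see also
\cite[Theorem 2]{GGT}.

\begin{proof}
Put $N=2n$, and $i'=2n+2-i$ for $2\leq i\leq n$. Conjugate $K_2$ and $K_3$ so that their maximal
torus is $T$, with the following standard coordinates for the symplectic and the orthogonal factor:
\begin{align*}
K_2:&\quad(z_{2'}^{-1},\dots,z_{n'}^{-1}),\quad(z_1,\dots,z_{n+1});\\
K_3:&\quad(z_1,z_{2'}^{-1},\dots,z_{n'}^{-1}),\quad(z_2,\dots,z_{n+1}).
\end{align*}
All three highest weights become $\lambda=\lambda_1$, and (\ref{Eq:coefficient}) holds for all
three groups with $\delta=(n,n-1,\dots,1-n)$. Write $\Delta_k=\Delta_{K_k}$ and define $L$ as in
Step 1, so that $\mathscr{D}_{K_k,\tau_k}(\rho)=L(\Delta_k)$.

Put $J_2=\{2',\dots,n'\}$ and $J_3=J_2\cup\{1\}$. For $k=2,3$ and $|S|=|J_k|$, define
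$\Delta_{k,S}$ as in Step 2, with $J_k$ in place of $J$. The rules (\ref{Eq:rules}) hold for the
same reasons. Set $P_k=\sum_S\Delta_{k,S}$. Now $\epsilon_{n+1}$ fixes $z^{\lambda+\delta}$, so
$L(\Delta_{k,S})=0$ if $n+1\in S$. Also (\ref{Eq:swap}) holds for $\Delta_{k,S}$ and
$2\leq i\leq n$. Thus a subset $S$ can contribute to $L(P_k)$ only if it omits $n+1$ and meets
each pair $\{i,i'\}$ once. Its size then decides whether it contains $1$, so it is one of the
$2^{n-1}$ subsets obtained from $J_k$ by applying some of $t_2,\dots,t_n$. Therefore
\begin{equation}\label{Eq:Pk}
L(P_k)=2^{n-1}L(\Delta_k).
\end{equation}
With $\lambda=0$ and $\rho$ trivial, this shows that $z^\delta$ has coefficient $2^{n-1}$ in $P_k$.

The polynomial $P_k$ is alternating. In each of its monomials the exponents are distinct and
agree with the entries of $\delta$ up to order and signs, so they form a permutation of $\delta$
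or of $-\delta$. Moreover $\epsilon=\epsilon_1\cdots\epsilon_{2n}$ multiplies $P_k$ by
$(-1)^{|J_k|}$. It follows that
$$P_k=2^{n-1}\big(\Delta_1+(-1)^{|J_k|}\epsilon\Delta_1\big).$$
As $|J_3|=|J_2|+1$, we get $P_2+P_3=2^n\Delta_1$. Apply $L$ and use (\ref{Eq:Pk}).
\end{proof}

\section{A question}

Like the earlier proof, ours compares multiplicities. It shows that the two spaces of $L^2$
sections are isomorphic representations of $G$, but it does not exhibit an isomorphism.

\begin{question}
Can an isomorphism between the $L^2$ sections of $G\times_{H_1}\tau_\lambda$ and those of
$G\times_{H_2}\tau_{\lambda'}$ be obtained from an explicit integral transform?
\end{question}

\end{document}
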